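\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\bO}{\mathcal O}
\newcommand{\tO}{\widetilde{\mathcal O}}
\newcommand{\vs}{\varsigma}
\newcommand{\ep}{\epsilon}
\newcommand{\sk}{\mathsf k}
\newcommand{\sd}{\mathsf d}
\newcommand{\tB}{\widetilde B}
\allowdisplaybreaks
\numberwithin{equation}{section}

\title{Partition functions of random normal matrix models\\ with hard walls and jumps: a short proof}
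\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Noda recently expanded, through the constant term, the free energy of a radial determinantal Coulomb gas with a hard wall and with jumps in the bulk, semi-hard, hard and soft-edge regimes. We give a short proof of this result for all three types of wall. The sum over the norms is first replaced by an integral of the exact summand. One Taylor expansion at each singular circle then covers every regime. The contribution of the walls and jumps is obtained with an error of order $n^{-1/2}$, up to logarithms, in place of $n^{-1/12}$.
\end{abstract}

\section{Introduction and statement of results}

For a radial potential, the partition function of the random normal matrix model is a product of $n$ one-dimensional integrals. Noda \cite{Noda} used this to obtain its large $n$ expansion when a centered annulus, disk complement or disk is forbidden and the weight jumps across up to $7m$ circles. His proof treats the wall and the jumps separately. For the annulus it divides the indices into nine ranges for the former and thirteen for the latter, expands every partial sum, and checks that the terms created by the cutoffs cancel.

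The purpose of this paper is to prove the same theorems by a much shorter argument. We regard a wall as one more jump of the weight, and all the local analysis is contained in two pointwise formulas, Lemmas~\ref{lem:window} and~\ref{lem:wall}. No lemma of \cite{Noda} is used. As in that paper, the known expansion for the gas with neither walls nor jumps \cite{ACC} is inserted at the end.

\subsection{Background and related work}

\paragraph{Free energy and hole probabilities.}
The combination of the product formula, asymptotics of the norms and Euler--Maclaurin summation goes back at least to Forrester \cite{For}. Charlier \cite{Cgap} carried it to the constant term for Mittag-Leffler ensembles and discovered the theta function produced by an annular hole. General radial potentials were treated without walls by Byun, Kang and Seo \cite{BKS} and by Ameur, Charlier and Cronvall \cite{ACC}, and with walls by Allard, Forrester, Lahiry and Shen \cite{AFLS} and by Shen and Forrester \cite{SF}. For non-radial potentials without walls, see \cite{BHWY}.

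\paragraph{Counting statistics.}
For Mittag-Leffler ensembles, jumps in the bulk and at the soft edge were analyzed by Charlier \cite{Cjump} and by Charlier and Lenells \cite{CL}. The hard and semi-hard regimes are due to Ameur, Charlier, Cronvall and Lenells \cite{ACCL1,ACCL2}. The theorems of \cite{Noda} combine these regimes for general radial potentials.

\paragraph{Sources of the method.}
Viewing the norms through independent radial random variables is Kostlan's idea \cite{Kos}. Logarithmic coordinates and a two-scale description of an interface are used for partial density functions by Ross and Singer \cite{RS}. That the error function governs a saddle near an endpoint uniformly is classical \cite{Ble,Tem}. The two-scale integration in \eqref{eq:twoscale} is an elementary instance of the singular asymptotics lemma of Br\"uning and Seeley \cite{BS}. The passage to the theta function through the triple product follows \cite{Cgap,ACCL2}. Our contribution is to arrange these tools so that no matching of cutoffs is needed; see the start of Section~\ref{sec:prelim}.

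\subsection{The model}

Let $dA=d^2z/\pi$ and $\Delta=\partial\bar\partial$. The hypotheses are those of \cite{Noda}.

\begin{assumption}
The potential $Q(z)=q(|z|)$ is real-valued and subharmonic on $\C$, and $\liminf_{|z|\to\infty}Q(z)/(2\log|z|)>1$. Its droplet is a disk $\{|z|\le R\}$, in a neighborhood of which $Q$ is smooth and $\Delta Q>0$.
\end{assumption}

The equilibrium measure is $d\mu_Q=\Delta Q\,\one_{\{|z|\le R\}}dA$. It gives mass $\tau_r=rq'(r)/2$ to the disk of radius $r\le R$, so $\tau_R=1$. Fix $\alpha>-1$, $s\in\R$ and a real radial function $\lambda\in C^6_c(\C)$, and put
\[
\sk(r)=s\lambda(r)+2\alpha\log r .
\]
Fix $0<a_1<\rho_1<\rho_2<a_2<R$. The forbidden set is one of
\[
U_{\rm an}=\{\rho_1<|z|<\rho_2\},\qquad U_{\rm dc}=\{|z|>\rho_1\},\qquad U_{\rm cd}=\{|z|<\rho_2\}.
\]
For $\boldsymbol s=(s_1,\dots,s_{7m})\in\R^{7m}$ and $\mathrm g\in\{\mathrm{an},\mathrm{dc},\mathrm{cd}\}$, define
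\begin{equation}
D_n^{(\mathrm g)}=\int_{(\C\setminus U_{\rm g})^n}\prod_{j<k}|z_j-z_k|^2\prod_{j=1}^nW(|z_j|)\,e^{\sk(|z_j|)-nQ(z_j)}\,dA(z_j),
\qquad W(r)=e^{\sum_\ell s_\ell\one_{\{r<r_\ell\}}}.
\end{equation}
We write $Z_n$ for the same integral over $\C^n$ with $W=1$.

\subsection{The critical radii}

Each $r_\ell$ tends to one of five radii, which we call \emph{sites}. The sites $\rho_1$ and $\rho_2$ are the \emph{walls}. The real numbers $t_\ell$ are fixed, and are ordered in each row so that $r_\ell$ increases with $\ell$.
\begin{center}
\begin{tabular}{clll}
\toprule
site & indices & $r_\ell$ & regime\\
\midrule
$a_1$ & $1,\dots,m$ & $a_1+t_\ell/\sqrt{2n\Delta Q(a_1)}$ & bulk\\
$\rho_1$ & $m+1,\dots,2m$ & $\rho_1-t_\ell/\sqrt{2n\Delta Q(\rho_1)}$ & semi-hard, $t_\ell>0$\\
$\rho_1$ & $2m+1,\dots,3m$ & $\rho_1(1-t_\ell/n)$ & hard, $t_\ell\ge0$\\
$\rho_2$ & $3m+1,\dots,4m$ & $\rho_2(1+t_\ell/n)$ & hard, $t_\ell\ge0$\\
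$\rho_2$ & $4m+1,\dots,5m$ & $\rho_2+t_\ell/\sqrt{2n\Delta Q(\rho_2)}$ & semi-hard, $t_\ell>0$\\
$a_2$ & $5m+1,\dots,6m$ & $a_2+t_\ell/\sqrt{2n\Delta Q(a_2)}$ & bulk\\
$R$ & $6m+1,\dots,7m$ & $R+t_\ell/\sqrt{2n\Delta Q(R)}$ & soft\\
\bottomrule
\end{tabular}
\end{center}
The case an has all five sites. The case dc has only $a_1,\rho_1$, and there $s_\ell=0$ for $\ell>3m$. The case cd has only $\rho_2,a_2,R$, and there $s_\ell=0$ for $\ell\le3m$. Let $\bar s_\rho$ be the sum of the $s_\ell$ attached to the site $\rho$.

\subsection{Main results}

Section~\ref{sec:coeff} gives explicit formulas for a volume term $\mathcal V_n(r)$, a term $\mathcal S_n(\rho)$ for each site, and a bounded oscillatory term $\Theta_n$. Put
\[
\Sigma_n^{(\mathrm g)}=\sum_{\rho}\bigl(n\tau_\rho\bar s_\rho+\mathcal S_n(\rho)\bigr),
\]
where $\rho$ runs over the sites of the case $\mathrm g$. Throughout, $n\to\infty$ with all other parameters fixed, and $\tO(f)$ means $\bO(f\,(\log n)^C)$ for some constant $C$.

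\begin{theorem}[Annulus]\label{thm:an}
We have
\[
\log D_n^{(\mathrm{an})}=\log Z_n-\mathcal V_n(\rho_2)+\mathcal V_n(\rho_1)+\Sigma_n^{(\mathrm{an})}+\Theta_n+\tO(n^{-1/2}).
\]
\end{theorem}

\begin{theorem}[Disk complement]\label{thm:dc}
We have
\[
\log D_n^{(\mathrm{dc})}=\log Z_n-\mathcal V_n(R)+\mathcal V_n(\rho_1)+\Sigma_n^{(\mathrm{dc})}+\tO(n^{-1/2}).
\]
\end{theorem}

\begin{theorem}[Centered disk]\label{thm:cd}
We have
\[
\log D_n^{(\mathrm{cd})}=\log n!+\mathcal V_n(R)-\mathcal V_n(\rho_2)+\Sigma_n^{(\mathrm{cd})}+\tO(n^{-1/2}).
\]
\end{theorem}

Inserting the expansion of $\log Z_n$ from \cite{ACC} gives the main theorems of \cite{Noda}.

\begin{corollary}[{\cite[Theorems 1.2--1.4]{Noda}}]\label{cor:noda}
In each of the three cases,
\[
\log D_n^{(\mathrm g)}=C_1n^2+C_2n\log n+C_3n+C_4\sqrt n+C_5\log n+C_6+\mathcal F_n+\bO\Bigl(\frac{(\log n)^3}{n^{1/12}}\Bigr).
\]
Here $\mathcal F_n=0$ for $\mathrm{dc}$ and $\mathrm{cd}$, and $\mathcal F_n=\mathcal F_n[\lambda]+\mathcal F_{n,\#}$ for $\mathrm{an}$. The coefficients and the theta terms are those listed in \cite[Section 2]{Noda}, with the correction in Remark~\ref{rem:misprint}.
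\end{corollary}

\begin{remark}\label{rem:misprint}
The unconstrained constant $C_6^{(\mathrm n)}$, as printed in the September 2026 version of \cite{Noda}, omits a term $-\alpha/2$ that is present in \cite[Theorem 1.4]{ACC}. This term must be restored. Indeed, for $Q=|z|^2$ and $s=0$, passing from $\alpha=0$ to $\alpha=1$ multiplies $Z_n$ by $n!/n^n$. The constant therefore grows by $\frac12\log2\pi$, whereas the printed formula gives $\frac12\log2\pi+\frac12$.
\end{remark}

\subsection*{Organization of the paper}

Section~\ref{sec:coeff} lists the coefficients. Section~\ref{sec:prelim} reduces the problem to integrals, Section~\ref{sec:local} evaluates them near a site, and Section~\ref{sec:main} proves Theorems~\ref{thm:an}--\ref{thm:cd}. Section~\ref{sec:dict} translates the result into the notation of \cite{Noda}.

\section{The coefficients}\label{sec:coeff}

\subsection{The volume term}

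Let $\sd=\partial_r\log\Delta Q$. For $0<r\le R$, define
\begin{align}
\Lambda(r)&=\frac s4r\lambda'(r)+\frac14\int_0^r\bigl(s^2\lambda'(u)^2-s\lambda'(u)\sd(u)\bigr)u\,du,\notag\\
\Psi(r)&=-\frac{\log(r^2\Delta Q(r))}{12}-\frac{r\sd(r)}{16}+\frac1{24}\int_0^r\sd(u)^2u\,du
+\Lambda(r)+\alpha^2\log r-\frac\alpha2\log\Delta Q(r)+\alpha s\lambda(r),\notag\\
\mathcal V_n(r)&=\int_{|z|<r}\Bigl[n^2\bigl(2\tau_{|z|}\log|z|-Q\bigr)+n\Bigl(\sk+\frac12\log\frac{2\pi}{n\Delta Q}\Bigr)\Bigr]d\mu_Q+\Psi(r).
\end{align}

\subsection{Data attached to a site}

Let $\Omega_\ell=e^{s_\ell+\dots+s_{7m}}$, $\Omega_{7m+1}=1$ and $\omega_\ell=\Omega_\ell-\Omega_{\ell+1}$. For large $n$ we then have $W(r)=1+\sum_\ell\omega_\ell\one_{\{r<r_\ell\}}$. At a site $\rho$, put
\[
b=\rho^2\Delta Q(\rho),\qquad \kappa=2+\rho\,\sd(\rho),\qquad \nu=\tfrac12+\tfrac12\rho\,\sk'(\rho),
\]
and let $\vs=-1$ if $\rho=\rho_2$ and $\vs=1$ otherwise. For each index $\ell$ of the site, let $c_\ell=\vs\omega_\ell$. Let $u_\ell=t_\ell$ for a bulk or soft index, $u_\ell=-t_\ell$ for a semi-hard index, and $u_\ell=0$ for a hard index.

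A wall is counted as an additional hard index $\ell=0$, with $t_0=u_0=0$ and $c_0=\Omega_{3m+1}$. We set $c_\infty=0$ at a wall, and $c_\infty=\Omega_{m+1},\Omega_{6m+1},1$ at $a_1,a_2,R$ respectively. From now on $\sum_\ell$ runs over the indices of the site, including $0$ at a wall. By telescoping, the step function
\[
w(u)=c_\infty+\sum_\ell c_\ell\one_{\{u<u_\ell\}}
\]
takes its values among the $\Omega_k$, except that at a wall it vanishes for $u\ge0$. Define
\begin{align}
P(y)&=\frac1{\sqrt\pi}\int_\R w(u)e^{-(u-y)^2}du=c_\infty+\frac12\sum_\ell c_\ell\erfc(y-u_\ell),\qquad P_\pm=P(\pm\infty),\\
B(y)&=\frac1{\sqrt\pi P(y)}\sum_\ell c_\ell e^{-(y-u_\ell)^2}\Bigl[\frac\kappa6(1+y^2+yu_\ell+u_\ell^2)-\frac{u_\ell^2}2\Bigr],\\
\tB(y)&=B(y)-\frac\kappa6(2y^3+3y).
\end{align}

\subsection{Bulk and soft-edge sites}

Let $y_\rho=+\infty$ for $\rho=a_1,a_2$, and let $y_R=0$. For these three sites,
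\begin{equation}\label{eq:Sfree}
\mathcal S_n(\rho)=\sqrt{2nb}\int_{-\infty}^{y_\rho}\log\frac{P(y)}{P_{\sgn y}}\,dy+\int_{-\infty}^{y_\rho}B(y)\,dy+\nu\log\frac{P(y_\rho)}{P_-}.
\end{equation}

\subsection{Walls}

Put $L=2\log(\rho_2/\rho_1)$ and $\sigma_\star=(q(\rho_2)-q(\rho_1))/L$. The number $\sigma_\star$ is an average of $\tau_r$ over $(\rho_1,\rho_2)$, so it lies in $(\tau_{\rho_1},\tau_{\rho_2})$. The mass $\sigma$ carried by a wall is $\sigma_1=\sigma_\star-\tau_{\rho_1}$ or $\sigma_2=\tau_{\rho_2}-\sigma_\star$ in the case an, $1-\tau_{\rho_1}$ in the case dc, and $\tau_{\rho_2}$ in the case cd. Let
\[
J_\rho=\{x:0\le\vs(x-\tau_\rho)\le\sigma\},
\]
and put $J_\rho=\emptyset$ at the other sites. For $\xi\ge0$, define
\[
T_k(\xi)=\sum_{\ell\ \mathrm{hard}}c_\ell\,t_\ell^k\,e^{-2t_\ell\xi},\qquad f_k=\frac{T_k}{T_0},\qquad K(y)=\frac{T_0(0)\,e^{-y^2}}{\sqrt\pi P(y)} .
\]
The function $T_0(\xi)=\int_0^\infty e^{-z}\sum_{\ell\ \mathrm{hard}}c_\ell\one_{\{z>2t_\ell\xi\}}dz$ is an average of the $\Omega_k$, so it is bounded away from $0$ and $\infty$. The contribution of a wall is
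\begin{equation}\label{eq:Swall}
\begin{split}
\mathcal S_n(\rho)={}&n^2\int_{J_\rho}\bigl(2x\log\rho-q(\rho)\bigr)dx-\sigma n\log n
+n\Bigl[\sigma\Bigl(\sk(\rho)+\log\frac\rho\sigma+1\Bigr)+\int_0^\sigma\log\frac{T_0(\xi)}{\Omega_{3m+1}}d\xi\Bigr]\\
&+\sqrt{2nb}\Bigl[\int_{-\infty}^0\log\frac{P}{P_-}dy+\int_0^\infty\log\frac{2y}{K}dy\Bigr]
+\vs\Bigl[\int_{-\infty}^0B\,dy+\int_0^\infty\tB\,dy\Bigr]\\
&+\frac b\sigma+\vs\nu\log\frac{T_0(\sigma)\sqrt b}{P_-\,\sigma\sqrt{2\pi n}}
-\int_0^\sigma\Bigl[2b\frac{f_1(\xi)-f_1(0)}\xi+(2b+\vs\xi)f_2(\xi)\Bigr]d\xi\\
&-2bf_1(0)\Bigl[\log\Bigl(\sigma\sqrt{\frac n{2b}}\Bigr)+\int_{-\infty}^0K\,dy+\int_0^\infty\Bigl(K-2y-\frac y{1+y^2}\Bigr)dy\Bigr].
\end{split}
\end{equation}
The integrals converge by \eqref{eq:tails} below.

\subsection{The theta term}

Let $\theta(z\,|\,\tau)=\sum_{k\in\Z}e^{\pi i\tau k^2+2\pi ikz}$. Let $\mathsf Q$ be the value $T_0(\sigma_1)$ at the wall $\rho_1$ divided by the value $T_0(\sigma_2)$ at the wall $\rho_2$. Set
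\begin{align}
\chi&=\sk(\rho_2)-\sk(\rho_1)+\log\frac{\rho_2\sigma_1}{\rho_1\sigma_2}-\log\mathsf Q,\\
\Theta_n&=\frac12\log\frac{2\pi}L+\frac{\chi^2}{2L}-\sum_{k\ge1}\log(1-e^{-kL})+\log\theta\Bigl(n\sigma_\star-\frac\chi L\,\Big|\,\frac{2\pi i}L\Bigr).
\end{align}

\subsection{The gas without walls or jumps}

The following published result is needed only for Corollary~\ref{cor:noda}. We state it for a connected droplet, with the functionals written as radial integrals.

\begin{theorem}[{\cite[Theorem 1.4]{ACC}}]\label{thm:ACC}
With $G$ the Barnes function and $\zeta$ the Riemann zeta function,
\begin{align*}
\log Z_n={}&-I_Qn^2+\tfrac12n\log n+n\Bigl[\tfrac12\log2\pi-1+\int\bigl(\sk-\tfrac12\log\Delta Q\bigr)d\mu_Q\Bigr]+\Bigl(\frac5{12}+\frac{\alpha^2}2\Bigr)\log n\\
&+\zeta'(-1)-\log G(1+\alpha)+\frac{1+\alpha}2\log2\pi+F_Q+e_\sk-\frac\alpha2+\frac{s^2}4\int_0^R\lambda'(r)^2r\,dr\\
&+\frac{\alpha^2}2\log\bigl(R^2\Delta Q(0)\bigr)+\alpha s\bigl(\lambda(R)-\lambda(0)\bigr)+\bO\bigl((\log n)^3n^{-1/12}\bigr).
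\end{align*}
Here $I_Q=q(R)-\log R-\frac14\int_0^Rq'(r)^2r\,dr$, $F_Q$ is the sum of the first three terms of $\Psi(R)$, and $e_\sk=\frac14R\,\sk'(R)-\frac14\int_0^R\sk'(r)\sd(r)r\,dr$.
\end{theorem}

Integration by parts gives $-I_Q=\int(2\tau_{|z|}\log|z|-Q)\,d\mu_Q$. By Stirling's formula, the theorem can therefore be written as
\begin{equation}\label{eq:ACC}
\log Z_n=\log n!+\mathcal V_n(R)+\mathcal C_n+\bO\bigl((\log n)^3n^{-1/12}\bigr),
\end{equation}
where
\[
\mathcal C_n=\Bigl(\frac{\alpha^2}2-\frac1{12}\Bigr)\log n+\zeta'(-1)-\log G(1+\alpha)+\frac\alpha2\log2\pi+\frac{\alpha(\alpha+1)}2\log\Delta Q(0)-\alpha s\lambda(0).
\]

\section{Strategy of the proof and preliminary estimates}\label{sec:prelim}

Three observations shorten the proof.

First, the logarithm of the $j$th norm is a cumulant generating function in $j$. Its derivatives are therefore controlled by concentration alone, and the sum over $j$ can be turned into an integral before anything is approximated. No rounding corrections appear when the range is later divided.

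Second, we expand the exponent at the site rather than at the moving saddle, and we keep the quadratic term in the exponent. The remainder then gets smaller as the saddle moves into the hole. One formula is thus valid on the whole interval $J_\rho$.

Third, the linear part of $\sk$ only shifts the index, so it disappears from the local problem.

We put $Y=(\log n)^2$ and call a quantity \emph{negligible} if it is $\bO(n^{-k})$ for every $k$. The letters $c,C$ denote positive constants.

\subsection{The product formula}

Use the variable $v=2\log r$, and write $v_r=2\log r$ for particular radii. Put
\[
\phi(v)=q(r),\qquad g(v)=\sk(r)+\log r .
\]
The function $\phi$ is convex on $\R$. It is smooth on a neighborhood of $(-\infty,v_R]$, where $\phi'=\tau_r$ and $\phi''=r^2\Delta Q(r)>0$. The derivatives $g'$ and $g''$ are bounded on $\R$. At a site,
\[
\phi''=b,\qquad 2\phi'''/\phi''=\kappa,\qquad g'=\nu .
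\]
Let $I_0=\R$, $I_1=(-\infty,v_{\rho_1}]$ and $I_2=[v_{\rho_2},\infty)$, and define
\[
h_0(x)=\int_\R e^{n(xv-\phi(v))+g(v)}dv,\qquad h_i(x)=\int_{I_i}W(e^{v/2})\,e^{n(xv-\phi(v))+g(v)}dv\quad(i=1,2).
\]
The monomials are orthogonal for any radial weight. With $x_j=(j+\frac12)/n$, Andr\'eief's identity gives
\begin{equation}\label{eq:product}
Z_n=n!\prod_{j=0}^{n-1}h_0(x_j),\qquad D_n^{(\mathrm g)}=n!\prod_{j=0}^{n-1}h(x_j),
\end{equation}
where $h=h_1+h_2$, $h=h_1$ and $h=h_2$ in the cases an, dc and cd respectively.

\subsection{Concentration and summation}

Let $x_-=\lceil n\tau_{a_1}/2\rceil/n$. We call $x$ \emph{admissible} for $h_i$ if $x\in[x_-,1]$, or if $i=2$ and $x\in[0,1]$. Let $v_i^*(x)$ be the maximizer of $xv-\phi(v)$ on $I_i$. Let $p_{i,x}$ be the integrand of $h_i(x)$, normalized to a probability density on $I_i$.

\begin{lemma}\label{lem:conc}
For admissible $x$, write $v^*=v_i^*(x)$ and $N=\sqrt n+n|x-\phi'(v^*)|$. Then, for large $n$,
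\[
p_{i,x}(v)\le CNe^{-cN|v-v^*|}.
\]
\end{lemma}

\begin{proof}
The point $v^*$ stays in a compact subset of $(-\infty,v_R]$. For $v=v^*+z\in I_i$,
\[
xv-\phi(v)=xv^*-\phi(v^*)-|x-\phi'(v^*)|\,|z|-\mathcal D(z),\qquad \mathcal D(z)=\phi(v^*+z)-\phi(v^*)-\phi'(v^*)z .
\]
We have $cz^2\le\mathcal D(z)\le Cz^2$ on a fixed neighborhood of $0$. By convexity $\mathcal D(z)\ge c|z|$ outside it. Hence $n\mathcal D(z)\ge c(\sqrt n|z|-1)$ for all $z$. Recall that $g$ is Lipschitz and that $W$ is bounded above and below. The integrand divided by its value at $v^*$ is therefore at most $Ce^{-cN|z|}$ everywhere, and at least $c$ for $|z|\le1/N$. The claim follows.
\end{proof}

\begin{lemma}\label{lem:sum}
If $x'<x''$ are admissible and belong to $\frac1n\Z$, then
\[
\sum_{x'<x_j<x''}\log h_i(x_j)=n\int_{x'}^{x''}\log h_i(x)\,dx-\frac{v_i^*(x'')-v_i^*(x')}{24}+\bO(n^{-1/2}).
\]
\end{lemma}

\begin{proof}
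Let $F=\log h_i$. Taylor's formula on each interval of length $1/n$ centered at $x_j$ gives the midpoint rule
\[
\sum_{x'<x_j<x''} F(x_j)=n\int_{x'}^{x''}F\,dx-\frac{F'(x'')-F'(x')}{24n}+\bO\bigl(n^{-2}\sup|F'''|\bigr).
\]
The derivative $F^{(k)}(x)$ is $n^k$ times the $k$th cumulant of $p_{i,x}$. By Lemma~\ref{lem:conc}, $F'/n=v_i^*+\bO(n^{-1/2})$ and $F'''=\bO(n^{3/2})$.
\end{proof}

\subsection{The norms away from the sites}

\begin{lemma}\label{lem:volume}
For fixed $\rho_1\le r<r'\le R$,
\[
n\int_{\tau_r}^{\tau_{r'}}\log h_0(x)\,dx-\frac{v_{r'}-v_r}{24}=\mathcal V_n(r')-\mathcal V_n(r)+\bO(n^{-1}).
\]
\end{lemma}

\begin{proof}
Let $\gamma=\phi'''/\phi''$. Laplace's method at the nondegenerate interior maximum $v=v_0^*(x)$ gives, uniformly in $x$,
\[
\log h_0=n(xv-\phi)+g+\frac12\log\frac{2\pi}{n\phi''}+\frac1{n\phi''}\Bigl(\frac{g''+g'^2-\gamma g'}2-\frac{\gamma'}8+\frac{\gamma^2}{12}\Bigr)+\bO(n^{-2}).
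\]
We integrate with respect to $dx=\phi''dv$, which is the radial part of $\mu_Q$. Since $g-\frac12\log\phi''=\sk-\frac12\log\Delta Q$, the first three terms give the integral in $\mathcal V_n$. Write $g=k+v/2$ and $\gamma=1+\delta$, so that $\delta=r\sd(r)/2$. The last bracket minus $\frac1{24}$ equals
\[
\frac{k''+k'^2-k'\delta}2-\frac{\delta'}8+\frac{\delta^2-\delta-1}{12}=\frac{d\Psi}{dv}.\qedhere
\]
\end{proof}

Define the step function $\Omega(x)=\exp\bigl(\sum_\rho\bar s_\rho\one_{\{x<\tau_\rho\}}\bigr)$. It equals $\Omega_{3m+1}$ inside each $J_\rho$, and
\begin{equation}\label{eq:Omega}
\int_0^1\log\Omega(x)\,dx=\sum_\rho\tau_\rho\bar s_\rho .
\end{equation}

\begin{lemma}\label{lem:plateau}
\textup{(i)} Let $x\in[x_-,1]$ satisfy $v_0^*(x)\in I_i$ and $|x-\tau_\rho|\ge cY/\sqrt n$ for every site $\rho$. Then $h_i(x)/h_0(x)-\Omega(x)$ is negligible.

\textup{(ii)} In the cases $\mathrm{an}$ and $\mathrm{dc}$, $h(x_j)/h_0(x_j)-\Omega_1$ is negligible, uniformly for $x_j<x_-$.
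\end{lemma}

\begin{proof}
The ratio $h_i/h_0$ is the mean of $W\one_{I_i}$ under $p_{0,x}$. In (i), this function equals $\Omega(x)$ within a distance $c'Y/\sqrt n$ of $v_0^*(x)$, and Lemma~\ref{lem:conc} applies.

For (ii), fix $v'<v_{a_1}$ with $\phi'(v')>\tau_{a_1}/2$. The weight equals $\Omega_1$ for $v<v'$. The probability of $\{v>v'\}$ under $p_{0,x}$ increases with $x$, since its derivative is $n\operatorname{Cov}(v,\one_{\{v>v'\}})\ge0$. At $x=x_-$ it is negligible by Lemma~\ref{lem:conc}.
\end{proof}

\section{Proofs of the local asymptotics}\label{sec:local}

\subsection{Expansion at a site}

Fix a site $\rho$. Let $i=1$ for $a_1,\rho_1$ and $i=2$ for the other sites. Introduce
\[
\ep=\frac1{\sqrt{2nb}},\qquad v=v_\rho+2\vs\ep u,\qquad \xi=\vs\Bigl(x-\tau_\rho+\frac\nu n\Bigr),\qquad y=n\ep\xi=\frac\xi{2b\ep},
\]
and $E(x)=n(xv_\rho-q(\rho))+g(v_\rho)$. Thus $n|dx|=|dy|/\ep$, and at either wall the allowed side is $u<0$. For $|\ep u|$ small and for every $x$, Taylor's formula gives
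\begin{equation}\label{eq:taylor}
n(xv-\phi(v))+g(v)=E(x)+2yu-u^2-\frac{\vs\kappa\ep}3u^3+\bO\bigl(\ep^2(u^2+u^4)\bigr).
\end{equation}
The remainder does not depend on $x$. In the same range, $W\one_{I_i}$ is almost everywhere equal to $w_\ep(u)=c_\infty+\sum_\ell c_\ell\one_{\{u<u_\ell^\ep\}}$, where $u_\ell^\ep=(\vs/\ep)\log(r_\ell/\rho)$ and $u_0^\ep=0$. Expanding the logarithm,
\begin{equation}\label{eq:jumps}
u_\ell^\ep=\begin{cases}
u_\ell-\frac12\vs\ep u_\ell^2+\bO(\ep^2),&\ell\text{ not hard},\\[3pt]
-\frac1{n\ep}\bigl(t_\ell+\frac{\vs t_\ell^2}{2n}+\bO(n^{-2})\bigr)=-2b\ep t_\ell+\bO(\ep^3),&\ell\text{ hard}.
\end{cases}
\end{equation}
Put
\[
M_a(y)=\int_{-\infty}^ae^{2yu-u^2}du,\qquad M(y)=\int_\R w(u)e^{2yu-u^2}du=\sqrt\pi e^{y^2}P(y).
\]
Differentiation in $a$ verifies that
\[
\int_{-\infty}^au^3e^{2yu-u^2}du=\bigl(y^3+\tfrac32y\bigr)M_a(y)-\tfrac12(1+y^2+ya+a^2)e^{2ya-a^2}.
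\]
Summing over the steps of $w$, we obtain
\begin{equation}\label{eq:B}
M\tB=-\frac\kappa3\int_\R w(u)u^3e^{2yu-u^2}du-\frac12\sum_\ell c_\ell u_\ell^2e^{2yu_\ell-u_\ell^2}.
\end{equation}

\begin{lemma}\label{lem:window}
Let $x\le1$ and $|y|\le Y$. Then $h_0=2\sqrt\pi\,\ep\,e^{E+y^2}(1+\tO(\ep))$. If $\rho$ is not a wall, or if $y\le0$, then
\[
\log\frac{h_i}{h_0}=\log P(y)+\vs\ep B(y)-2b\ep f_1(0)K(y)+\tO(\ep^2),
\]
where the term containing $f_1$ occurs only at a wall.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:conc} for $h_0$, we may restrict all integrals to $|u|\le CY$. There, by \eqref{eq:taylor}, the integrand of $h_0$ is
\[
e^{E+2yu-u^2}\bigl(1-\tfrac13\vs\kappa\ep u^3+\tO(\ep^2)\bigr).
\]
We integrate this against $w_\ep$. Moving a step from $u_\ell$ to $u_\ell^\ep$ adds $c_\ell(u_\ell^\ep-u_\ell)e^{2yu_\ell-u_\ell^2}+\tO(\ep^2e^{y^2})$, apart from the factor $e^E$. Hence \eqref{eq:jumps} and \eqref{eq:B} give
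\[
\frac{h_i}{2\ep e^E}=M(1+\vs\ep\tB)-2b\ep T_1(0)+\tO(\ep^2e^{y^2}),
\]
with $T_1=0$ if there is no wall. The same computation with weight $1$ gives
\[
\frac{h_0}{2\ep e^E}=\sqrt\pi e^{y^2}\bigl(1+\vs\ep(\tB-B)+\tO(\ep^2)\bigr).
\]
Divide, and note that $P$ is bounded below in the stated range.
\end{proof}

\subsection{The saddle beyond a wall}

Let $\rho$ be a wall and $y\ge0$. Put $w_0=T_0(0)$, $K_0=1/M_0$ and $H=M/M_0$, so that $K=w_0K_0/H$. The function $H$ is an average of the values of $w$ on $u<0$, and $w=w_0$ on an interval $(-c,0)$. Moreover $M_0\asymp(1+y)^{-1}$, $M_0'=2yM_0-1$ and $M_0''=\bO((1+y)^{-3})$. The expansion $2yM_0=1-\frac1{2y^2}+\bO(y^{-4})$ and the identity \eqref{eq:B} now give, as $y\to+\infty$,
\begin{equation}\label{eq:tails}
H-w_0=\bO(e^{-cy}),\qquad K_0,\,K=2y+\frac1y+\bO(y^{-3}),\qquad \tB=\bO(y^{-3}).
\end{equation}

\begin{lemma}\label{lem:wall}
Uniformly for all $x\in[0,1]$ with $y>0$,
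\[
\log h_i=E+\log\frac{T_0(\xi)}{n\xi}+\log\frac{2y}{K(y)}+\vs\ep\tB(y)-2b\ep\bigl(K(y)-2y\bigr)f_1(\xi)-\frac{2b+\vs\xi}nf_2(\xi)+\tO\Bigl(\frac{\ep^2}{(1+y)^2}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $\eta=\ep^2(1+y)^{-2}$. Since $\xi$ is bounded, we have $1+y=\bO(1/\ep)$ and so $\ep^4=\bO(\eta)$.

In Lemma~\ref{lem:conc} we now have $v^*=v_\rho+\bO(1/n)$ and $N\asymp\sqrt n(1+y)$. Restricting to $|u|\le Y/(1+y)$ thus causes a negligible relative error in $h_i$. It causes a negligible error relative to $M_0$ in the Gaussian integrals below. On this range, \eqref{eq:taylor} shows that the integrand is
\[
w_\ep(u)\,e^{E+2yu-u^2}\bigl(1-\tfrac13\vs\kappa\ep u^3+\tO(\eta)\bigr).
\]
A semi-hard step lies at $u_\ell<0$, so the correction for moving it can be linearized with error $\bO(\ep^2e^{-cy})$. Between $0$ and a hard step, the cubic term contributes $\bO(\ep^5)$. Both errors are $\bO(\eta M_0)$. By \eqref{eq:B},
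\[
\frac{h_i}{2\ep e^E}=M(1+\vs\ep\tB)+\sum_{\ell\ \mathrm{hard}}c_\ell\bigl(M_{u_\ell^\ep}-M_0\bigr)+\tO(\eta M_0).
\]
For $a=u_\ell^\ep$ with $\ell$ hard, we use the exact identity $M_a(y)=e^{2ya-a^2}M_0(y-a)$. By \eqref{eq:jumps} and Taylor's formula,
\[
2ya-a^2=-2t_\ell\xi-\frac{2b+\vs\xi}nt_\ell^2+\bO(n^{-2}),\qquad
\frac{M_0(y-a)}{M_0(y)}=1-2b\ep t_\ell(K_0-2y)+\bO(\eta).
\]
Summing over $\ell$, with $T_k=T_k(\xi)$, we find
\begin{equation}\label{eq:additive}
\frac{h_i}{2\ep e^EM_0}=H(1+\vs\ep\tB)+T_0-w_0-2b\ep(K_0-2y)T_1-\frac{2b+\vs\xi}nT_2+\tO(\eta).
\end{equation}
We compare this with the product
\begin{equation}\label{eq:factored}
\frac{HT_0}{w_0}\Bigl(1+\vs\ep\tB-2b\ep(K-2y)f_1-\frac{2b+\vs\xi}nf_2\Bigr).
\end{equation}
We have $H(K-2y)=w_0(K_0-2y)-2y(H-w_0)$ and $\xi=2b\ep y$. Therefore \eqref{eq:factored} minus the explicit part of \eqref{eq:additive} is exactly
\[
\frac{H-w_0}{w_0}\Bigl(T_0-w_0+2\xi T_1-\frac{2b+\vs\xi}nT_2\Bigr)+\vs\ep\tB H\,\frac{T_0-w_0}{w_0}.
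\]
Since $T_0'=-2T_1$, the bracket is $\bO(\xi^2+\ep^2)$, and $T_0-w_0=\bO(\xi)$. By \eqref{eq:tails} the whole difference is $\bO(\eta)$.

Finally, take the logarithm of \eqref{eq:factored}. Each of its three corrections has square $\bO(\eta)$, and
\[
\frac{2\ep M_0HT_0}{w_0}=\frac{T_0}{n\xi}\cdot\frac{2y}K.\qedhere
\]
\end{proof}

\subsection{Integration}

Consider the interval $[x_-,1]$ in the cases an and dc, and $[0,1]$ in the case cd. Divide it into intervals $X_\rho\ni\tau_\rho$, one for each site. We cut midway between consecutive values of $\tau_\rho$, except that between the two walls we cut at $\sigma_\star$. Then $J_\rho\subset X_\rho$.

\begin{proposition}\label{prop:site}
For every site,
\[
n\int_{X_\rho\setminus J_\rho}\log\frac{h_i}{\Omega h_0}\,dx+n\int_{J_\rho}\log\frac{h_i}\Omega\,dx=\mathcal S_n(\rho)+\tO(n^{-1/2}).
\]
\end{proposition}

\begin{proof}
Note that $x=\tau_\rho$ corresponds to $y=\vs\ep\nu$.

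\emph{Sites that are not walls.} The region $|y|>Y$ is negligible by Lemma~\ref{lem:plateau}. On $|y|\le Y$ we integrate Lemma~\ref{lem:window} against $dy/\ep$, with total error $\tO(\ep)$. The functions $\log(P/P_{\sgn y})$ and $B$ have Gaussian decay, so the limits $\pm Y$ can be replaced by $\pm\infty$.

At $a_1$ and $a_2$, the function $\Omega$ jumps from $P_-$ to $P_+$ at $y=\ep\nu$. Moving this jump to $y=0$ produces the term $\nu\log(P_+/P_-)$. At $R$, the integral ends at $y=\ep\nu$. Moving this endpoint to $0$ produces $\nu\log(P(0)/P_-)+\bO(\ep)$. This gives \eqref{eq:Sfree}.

\emph{Walls.} Here $\Omega=P_-$ on $X_\rho\setminus J_\rho$. The left side of the proposition is $n\int_{J_\rho}(E-\log\Omega_{3m+1})\,dx$ plus
\[
n\int_{\xi<\vs\nu/n}\log\frac{h_i}{P_-h_0}\,d\xi+n\int_{\vs\nu/n}^{\xi_1}(\log h_i-E)\,d\xi,\qquad \xi_1=\sigma+\frac{\vs\nu}n,
\]
the first integral being taken within $X_\rho$. Move the point of division from $\xi=\vs\nu/n$ to $\xi=0$. By the formula for $h_0$ in Lemma~\ref{lem:window}, this produces the term
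\begin{equation}\label{eq:shift}
-\vs\nu\log\bigl(2\sqrt\pi\,\ep P_-\bigr)+\tO(\ep).
\end{equation}
As in the first case, the integral over $\xi<0$ equals
\[
\frac1\ep\int_{-\infty}^0\log\frac P{P_-}\,dy+\int_{-\infty}^0\bigl(\vs B-2bf_1(0)K\bigr)dy+\tO(\ep).
\]
On $0<\xi<\xi_1$ we integrate Lemma~\ref{lem:wall} term by term. Its remainder contributes $\tO(\ep)$. Let $y_1=n\ep\xi_1=\sigma\sqrt{n/(2b)}\,(1+\bO(1/n))$. By \eqref{eq:tails}, up to errors $\bO(\ep)$,
\begin{align}
n\int_0^{\xi_1}\log\frac{T_0}{n\xi}\,d\xi&=n\int_0^\sigma\log T_0\,d\xi-n\sigma\bigl(\log(n\sigma)-1\bigr)+\vs\nu\log\frac{T_0(\sigma)}{n\sigma},\notag\\
\frac1\ep\int_0^{y_1}\log\frac{2y}K\,dy&=\frac1\ep\int_0^\infty\log\frac{2y}K\,dy+\frac b\sigma,\notag\\
\int_0^{y_1}(K-2y)f_1(\xi)\,dy&=f_1(0)\Bigl[\log y_1+\int_0^\infty\Bigl(K-2y-\frac y{1+y^2}\Bigr)dy\Bigr]+\int_0^\sigma\frac{f_1(\xi)-f_1(0)}\xi\,d\xi.\label{eq:twoscale}
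\end{align}
The second line uses $\log(2y/K)=-\frac1{2y^2}+\bO(y^{-4})$ and $1/(2\ep y_1)=b/\xi_1$. For the third, write $f_1=f_1(0)+(f_1-f_1(0))$. In the second part we may replace $K-2y$ by $1/y$, because $f_1(\xi)-f_1(0)=\bO(\ep y)$ and $K-2y-1/y=\bO(y^{-1}(1+y)^{-2})$.

The two remaining terms of Lemma~\ref{lem:wall} give $\vs\int_0^\infty\tB\,dy$ and $-\int_0^\sigma(2b+\vs\xi)f_2\,d\xi$, again up to $\bO(\ep)$. Adding all the contributions, including \eqref{eq:shift}, and using $2\sqrt\pi\,n\ep=\sqrt{2\pi n/b}$, we obtain \eqref{eq:Swall}.
\end{proof}

\section{Proofs of the main theorems}\label{sec:main}

\subsection{The theta function}

In the annular case, let $\psi=\log(h_2/h_1)$ and $j_\star=\lfloor n\sigma_\star\rfloor$.

\begin{lemma}\label{lem:theta}
We have
\[
\sum_{nx_-\le j<j_\star}\log\bigl(1+e^{\psi(x_j)}\bigr)+\sum_{j_\star\le j<n}\log\bigl(1+e^{-\psi(x_j)}\bigr)-n\int_{\sigma_\star}^{j_\star/n}\psi\,dx=\Theta_n+\tO(n^{-1}).
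\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:wall} at both walls. For $|x-\sigma_\star|\le Y/n$ it gives
\[
\psi(x)=\chi+nL(x-\sigma_\star)+\tO(n^{-1}).
\]
The derivative $\psi'$ is $n$ times the difference between the means of $p_{2,x}$ and $p_{1,x}$. Hence $\psi'\ge nL$ everywhere, and the terms with $|x_j-\sigma_\star|>Y/n$ are negligible.

Put $d=j_\star-n\sigma_\star$ and $z=e^{\chi+Ld}$. Up to $\tO(n^{-1})$, the left side of the lemma is
\[
\log\prod_{k\ge0}\bigl(1+ze^{-L(k+1/2)}\bigr)\bigl(1+z^{-1}e^{-L(k+1/2)}\bigr)-\chi d-\frac{Ld^2}2 .
\]
By Jacobi's triple product, the product equals $\prod_{k\ge1}(1-e^{-kL})^{-1}\sum_{k\in\Z}z^ke^{-Lk^2/2}$. Completing the square, the expression becomes
\[
\frac{\chi^2}{2L}-\sum_{k\ge1}\log(1-e^{-kL})+\log\sum_{k\in\Z}e^{-\frac L2(k-d-\chi/L)^2}.
\]
By Poisson summation, the last sum is $\sqrt{2\pi/L}\;\theta(d+\chi/L\,|\,2\pi i/L)$. The function $\theta$ is even and has period $1$, so the result follows.
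\end{proof}

\subsection{Proofs of Theorems \ref{thm:an}--\ref{thm:cd}}

All equalities in this subsection hold up to $\tO(n^{-1/2})$.

\begin{proof}[Proof of Theorem~\ref{thm:an}]
In \eqref{eq:product}, treat the indices with $x_j<x_-$ by Lemma~\ref{lem:plateau}(ii). For the others, write $h=h_1(1+e^\psi)$ if $j<j_\star$ and $h=h_2(1+e^{-\psi})$ if $j\ge j_\star$. Apply Lemma~\ref{lem:sum} to the sums of $\log h_1$, $\log h_2$ and $\log h_0$. The endpoint terms add up to $(v_{\rho_2}-v_{\rho_1})/24$. With Lemma~\ref{lem:theta}, we get
\[
\log\frac{D_n^{(\mathrm{an})}}{Z_n}=nx_-\log\Omega_1+n\int_{x_-}^{\sigma_\star}\log\frac{h_1}{h_0}\,dx+n\int_{\sigma_\star}^1\log\frac{h_2}{h_0}\,dx+\frac{v_{\rho_2}-v_{\rho_1}}{24}+\Theta_n .
\]
By Proposition~\ref{prop:site} and \eqref{eq:Omega}, the first three terms sum to
\[
\Sigma_n^{(\mathrm{an})}-n\int_{\tau_{\rho_1}}^{\tau_{\rho_2}}\log h_0\,dx .
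\]
Lemma~\ref{lem:volume} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dc}]
Here $h=h_1$. The same steps, without Lemma~\ref{lem:theta}, give
\begin{align*}
\log\frac{D_n^{(\mathrm{dc})}}{Z_n}&=nx_-\log\Omega_1+n\int_{x_-}^1\log\frac{h_1}{h_0}\,dx+\frac{v_R-v_{\rho_1}}{24}\\
&=\Sigma_n^{(\mathrm{dc})}-n\int_{\tau_{\rho_1}}^1\log h_0\,dx+\frac{v_R-v_{\rho_1}}{24}.
\end{align*}
Now apply Lemma~\ref{lem:volume}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cd}]
Here $h=h_2$, and all of $[0,1]$ is admissible. Lemma~\ref{lem:sum}, Proposition~\ref{prop:site} and \eqref{eq:Omega} give
\[
\log\frac{D_n^{(\mathrm{cd})}}{n!}=n\int_0^1\log h_2\,dx-\frac{v_R-v_{\rho_2}}{24}
=\Sigma_n^{(\mathrm{cd})}+n\int_{\tau_{\rho_2}}^1\log h_0\,dx-\frac{v_R-v_{\rho_2}}{24}.
\]
We conclude again by Lemma~\ref{lem:volume}.
\end{proof}

\section{Identification of the coefficients}\label{sec:dict}

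We now prove Corollary~\ref{cor:noda}. Theorems~\ref{thm:an}--\ref{thm:cd} and \eqref{eq:ACC} already give an expansion of the stated form, with explicit coefficients and the stated error. It remains to check that these coefficients agree with the list in \cite[Section 2]{Noda}, whose notation we use freely in this section.

That list splits each coefficient as $C_k^{(\mathrm n)}+C_{k,\mathrm{hole}}+C_{k,\#}$. The first part comes from $\log Z_n$ and is given by Theorem~\ref{thm:ACC}. The second is the rest of the expansion at $\boldsymbol s=\boldsymbol0$. The third is the increment caused by $\boldsymbol s$.

\subsection{Hole coefficients}

At $\boldsymbol s=\boldsymbol0$ only the walls contribute to $\Sigma_n$. There $P=\frac12\erfc$, $T_0=1$ and $f_1=f_2=0$. Also $B=-\frac\kappa6(1+y^2)\Phi'$, where $\Phi=\log(\frac12\erfc)$.

The bracket multiplying $\sqrt{2nb}$ in \eqref{eq:Swall} is then $\mathcal I$, and the bracket containing $B$ is $\kappa(\beta_{\rm in}+\beta_{\rm out})$. Integrating $\Phi'$ gives $\alpha_{\rm in}+2\beta_{\rm in}=\log2$ and $\alpha_{\rm out}+2\beta_{\rm out}=\frac12\log\pi$. The latter bracket therefore equals $\mathcal J(\rho)+\log(2\sqrt\pi)$. Furthermore,
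\begin{align}
\Psi(r)&=\widetilde F_Q(r)+\Lambda_Q(0,r)+\bigl(\alpha^2-\tfrac13\bigr)\log r-\bigl(\tfrac\alpha2+\tfrac16\bigr)\log\Delta Q(r)+\alpha s\lambda(r),\label{eq:PsiN}\\
\int_{|z|<r}\log|z|\,d\mu_Q&=\tau_r\log r-\tfrac12\bigl(q(r)-q(0)\bigr),\label{eq:logint}
\end{align}
and $F_Q(r,r')=\widetilde F_Q(r')-\widetilde F_Q(r)$. Identity \eqref{eq:logint} is used at order $n$. With these substitutions, the expressions
\[
\mathcal V_n(\rho_1)-\mathcal V_n(R)+\mathcal S_n(\rho_1)\qquad\text{and}\qquad-\mathcal V_n(\rho_2)-\mathcal C_n+\mathcal S_n(\rho_2)
\]
give the coefficients $C^{(\mathrm{dc})}_{k,\mathrm{hole}}$ and $C^{(\mathrm{cd})}_{k,\mathrm{hole}}$ term by term.

For the annulus the same is true for $k\le5$. For $k=6$, write
\[
\chi=\chi_0+\bigl(\alpha+\tfrac12\bigr)L-\log\mathsf Q,\qquad \chi_0=s\bigl(\lambda(\rho_2)-\lambda(\rho_1)\bigr)+\log\frac{\sigma_1}{\sigma_2},
\]
and $\nu=\alpha+\frac12+\frac s2\rho\lambda'(\rho)$. When $\mathsf Q=1$, the last term of $\Theta_n$ is $\mathcal F_n[\lambda]$. Three groups of terms do not appear literally in $C_{6,\mathrm{hole}}^{(\mathrm{an})}$:
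\begin{itemize}
\item the terms $(\alpha+\frac12)\chi_0+(\alpha+\frac12)^2L/2$, coming from $\chi^2/(2L)$;
\item the term $(\alpha+\frac12)\log\dfrac{\rho_1\sigma_2\sqrt{\Delta Q(\rho_1)}}{\rho_2\sigma_1\sqrt{\Delta Q(\rho_2)}}$, coming from the terms with $\nu$;
\item the contribution of the last three terms of \eqref{eq:PsiN} to $\Psi(\rho_1)-\Psi(\rho_2)$.
\end{itemize}
Their sum is
\[
\frac1{12}\log\frac{\rho_2\Delta Q(\rho_1)}{\rho_1\Delta Q(\rho_2)}+\frac s2\bigl(\lambda(\rho_2)-\lambda(\rho_1)\bigr),
\]
which is the remaining part of $C_{6,\mathrm{hole}}^{(\mathrm{an})}$.

\subsection{Counting coefficients}

At order $n$, the terms $\tau_\rho\bar s_\rho$ and $\int_0^\sigma\log(T_0/\Omega_{3m+1})\,d\xi$ make up $C_{3,\#}$. For the lower orders, put
\[
\widehat B=B+\kappa y^2(\log P)'=\frac1{\sqrt\pi P}\sum_\ell c_\ell e^{-(y-u_\ell)^2}\Bigl[\frac\kappa6(1-2u_\ell^2+u_\ell y-5y^2)+\frac{\kappa-1}2u_\ell^2\Bigr].
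\]

\paragraph{Bulk and soft edge.}
At $a_1$ and $a_2$,
\[
\mathcal H_1^{(\mathrm b)}(y)=\frac{P(y)}{P_+},\qquad \mathcal H_2^{(\mathrm b)}(y)=\frac{P(-y)}{P_-},\qquad
\widehat B=\frac\kappa{\sqrt2}\mathcal G_1^{(\mathrm b)}+\frac{\kappa-1}{\sqrt2}\widetilde{\mathcal G}_1^{(\mathrm b)}.
\]
At $R$, we have $\mathcal H_1^{(\mathrm s)}=P$ and $\widehat B=\frac\kappa{\sqrt2}\mathcal G_1^{(\mathrm s)}+3(\kappa-1)\mathcal G_2^{(\mathrm s)}$. Integration by parts over $(-\infty,y_\rho)$ gives
\[
\int B\,dy=\int\widehat B\,dy+2\kappa\int y\log\frac P{P_{\sgn y}}\,dy .
\]
Thus \eqref{eq:Sfree} equals $C_4^{\#}\sqrt n+C_6^{\#}$ for the corresponding regime.

\paragraph{Semi-hard regime.}
At a wall, $H(y)=M(y)/M_0(y)$ equals $w_0\mathcal H_1^{(\mathrm{se})}(\vs y)$ for all real $y$. Hence
\[
P(y)=\frac{w_0}2\erfc(y)\,\mathcal H_1^{(\mathrm{se})}(\vs y),\qquad K(y)=\frac{2e^{-y^2}}{\sqrt\pi\erfc(y)\,\mathcal H_1^{(\mathrm{se})}(\vs y)} .
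\]
So the increment of the $\sqrt n$ term in \eqref{eq:Swall} is $C_4^{\#(\mathrm{se})}\sqrt n$. Next,
\[
\vs\bigl(\widehat B-\widehat B|_{\boldsymbol s=\boldsymbol0}\bigr)(y)=\kappa\,\mathcal H_2^{(\mathrm{se})}(\vs y)+3(\kappa-1)\widetilde{\mathcal H}_2^{(\mathrm{se})}(\vs y).
\]
We integrate $\kappa y^2(\log H)'$ by parts as above. The increment of the bracket containing $B$, with its factor $\vs$, then gives the three integrals in $\mathcal D_6^{(\mathrm{se})}$ whose coefficients involve $\partial_r\Delta Q$.

\paragraph{Hard regime.}
For $x=\tau_\rho+\vs\xi$, the function $T_0(\xi)$ is the denominator of $\widetilde{\mathcal H}_k^{(\mathrm h)}(x)$, and
\[
f_k(\xi)=\vs\widetilde{\mathcal H}_k^{(\mathrm h)}(x)\quad(k=1,2),\qquad \mathcal H_1^{(\mathrm h)}(x)=-\frac{2b}\xi f_1(\xi)-xf_2(\xi).
\]
The integral involving $f_1$ and $f_2$ in \eqref{eq:Swall}, together with $-2bf_1(0)\log\sigma$, is therefore $\mathcal D_6^{(\mathrm h)}$. The term $-bf_1(0)\log n$ gives $C_{5,\#}\log n$. The rest of the last line of \eqref{eq:Swall} supplies the remaining two terms of $\mathcal D_6^{(\mathrm{se})}$.

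\paragraph{The terms containing $\nu$.}
At a wall $P_-=\Omega_{3m+1}e^{\vs\bar s_\rho}$, so the increment of the term with $\nu$ is
\[
-\nu\bar s_\rho+\vs\nu\log\frac{T_0(\sigma)}{\Omega_{3m+1}} .
\]
In the cases dc and cd, this is what is added to $\mathcal D_6^{(\mathrm{se})}+\mathcal D_6^{(\mathrm h)}$ in \cite{Noda}. In the case an, only the part $\frac s2\rho\lambda'(\rho)$ of $\nu$ is kept there in the second term. The omitted parts at the two walls sum to $(\alpha+\frac12)\log\mathsf Q$, and
\[
\Theta_n-\Theta_n|_{\boldsymbol s=\boldsymbol0}+\bigl(\alpha+\tfrac12\bigr)\log\mathsf Q
=-\frac{\chi_0\log\mathsf Q}L+\frac{(\log\mathsf Q)^2}{2L}+\log\frac{\theta\bigl(n\sigma_\star-\frac\chi L\,\big|\,\frac{2\pi i}L\bigr)}{\theta\bigl(n\sigma_\star-\frac{\chi+\log\mathsf Q}L\,\big|\,\frac{2\pi i}L\bigr)}=\mathcal F_{n,\#}.
\]
This accounts for every term and completes the proof of Corollary~\ref{cor:noda}.\qed

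\end{document}
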